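\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\begin{document}

\title[The Adolphson--Sperber integrality theorem]{An elementary proof of the Adolphson--Sperber integrality theorem for factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive from Legendre's formula the integrality theorem of Adolphson and Sperber for $A$-hypergeometric series with factorial ratios as coefficients. Division with remainder takes the place of the Dwork--Frobenius operator. The same computation shows that the hypothesis of the theorem is also necessary.
\end{abstract}
\maketitle

\section{Introduction}

The classical way to show that a ratio of factorials is an integer is to apply Legendre's formula
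\begin{equation}\label{legendre}
{\rm ord}_p\: m! = \sum_{i=1}^\infty \bigg\lfloor \frac{m}{p^i}\bigg\rfloor
\end{equation}
and compare numerator and denominator one prime power at a time. Chebyshev~\cite{C} made such a comparison in his work on the distribution of primes. Landau~\cite{L} turned it into a necessary and sufficient condition when the arguments of the factorials are homogeneous linear forms.

Adolphson and Sperber studied these ratios as coefficients of $A$-hypergeometric series, whose integrality enters into their $p$-adic formulas for roots of zeta functions~\cite{AS1}. They translated Landau's condition into a statement about interior lattice points of a cone~\cite{AS2} (see also Rodriguez Villegas~\cite{RV}), and they showed that a lattice point condition of this kind gives the integrality of one distinguished series $F_{-\beta}$ \cite[Theorem~6.3]{AS3}. The main theorem of \cite{AS4} gives the integrality of a whole family of series $F_u$, in which the arguments of the factorials may have constant terms. Its proof modifies a generating series for the $F_u$ by means of the Artin--Hasse series, shows that the result is an eigenvector of the Dwork--Frobenius operator, and concludes by induction, drawing on $p$-adic estimates and a one-variable eigenvector identity from \cite{AS1}. The later extension to Pochhammer symbols~\cite{AS5} also rests on that operator. We know of no other proof of the theorem.

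In this note we show that the classical method suffices. The terms of all the $F_u$, taken together, are indexed by a set of vectors of nonnegative integers. This set is stable under the operation of dividing by a positive integer $q$ and rounding down (Lemma~\ref{division}). The hypothesis of the theorem, applied to the rounded vector, is exactly the inequality that \eqref{legendre} calls for when $q=p^i$. Rounding usually carries a term of one series to a term of another, which is why it helps to treat the family as a whole.

The argument has several precedents in the work of Adolphson and Sperber. The identification of values of Landau's step function with heights of interior lattice points appears in the proof of \cite[Theorem~2.1]{AS2}. The closest relative of Lemma~\ref{division} is \cite[Lemma~4.4]{AS3}, which says that shifting the $p$-adic digits of a rational vector with coordinates in $[-1,0]$ keeps the associated point in the relative interior of the same face. Finally, for $q=p$ our identity \eqref{identity} picks out one solution of the relation $\nu+pu=\rho$ that indexes the Frobenius sum \cite[Equation~(6.1)]{AS4}. Throughout, numbered references to these papers follow the arXiv versions.

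\section{Results}

We use the notation of \cite{AS4}; in particular ${\mathbb N}=\{0,1,2,\dots\}$. Fix a set $A=\{{\bf a}_1,\dots,{\bf a}_N\}\subseteq{\mathbb Z}^n$ of vectors with last coordinate $1$, fix $M\leq N$, and put $\beta={\bf a}_1+\dots+{\bf a}_M$. Write ${\mathbb Z}A$ for the group and $C(A)$ for the real cone generated by $A$. The point $\beta$ lies in the relative interior $\sigma_\beta^\circ$ of exactly one closed face $\sigma_\beta$ of $C(A)$, namely the smallest one containing it. Set
\[ {\mathcal M}_\beta=(-\sigma_\beta^\circ)\cap{\mathbb Z}A,\qquad
E_\beta=\{l\in{\mathbb N}^N\mid \text{$l_j=0$ whenever ${\bf a}_j\notin\sigma_\beta$}\}. \]
To each $l\in E_\beta$ we attach a point of ${\mathbb Z}A$ and a factorial ratio:
\[ \mu(l)=-\sum_{j=1}^M(l_j+1){\bf a}_j+\sum_{j=M+1}^N l_j{\bf a}_j,\qquad
R(l)=\frac{l_1!\cdots l_M!}{l_{M+1}!\cdots l_N!}. \]
The series in question are, for $u\in{\mathcal M}_\beta$,
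\begin{equation}\label{series}
F_u(\Lambda)=\sum_{\substack{l\in E_\beta\\ \mu(l)=u}}(-1)^{l_1+\dots+l_M}R(l)\prod_{j=1}^M\Lambda_j^{-l_j-1}\prod_{j=M+1}^N\Lambda_j^{l_j}.
\end{equation}
Distinct vectors $l$ give distinct monomials. The nonzero coefficients of $F_u(\Lambda)$ are therefore, up to sign, the $R(l)$ with $\mu(l)=u$, and $F_u(\Lambda)\neq0$ exactly when $u=\mu(l)$ for some $l\in E_\beta$.

\begin{theorem}[{Adolphson--Sperber \cite[Theorem~2.10]{AS4}}]\label{main}
Suppose that
\begin{equation}\label{hyp}
M=\min\{-u_n\mid u=(u_1,\dots,u_n)\in{\mathcal M}_\beta,\ F_u(\Lambda)\neq0\}.
\end{equation}
Then every series $F_u(\Lambda)$ with $u\in{\mathcal M}_\beta$ has its coefficients in ${\mathbb Z}$.
\end{theorem}

The statement in \cite{AS4} also assumes that no proper subsum of ${\bf a}_1+\dots+{\bf a}_M$ lies in $\sigma_\beta^\circ$. It is noted there that this follows from \eqref{hyp}, and we shall not use it. The proof in \cite{AS4} is written out for $\sigma_\beta=C(A)$; the one given in Section~3 treats all faces at once.

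Section~4, which is not needed for Theorem~\ref{main}, proves the converse.

\begin{proposition}\label{converse}
If \eqref{hyp} fails, then for every sufficiently large prime $p$ some $F_u(\Lambda)$ with $u\in{\mathcal M}_\beta$ has a coefficient that is not $p$-integral.
\end{proposition}

{\bf Remark.} The last coordinate may be replaced by any linear form $w$ with $w({\bf a}_j)=1$ for all $j$. One writes $w(u)$ for $u_n$ in \eqref{hyp}, and the proofs are unchanged.

\section{Proof of Theorem \ref{main}}

We need two facts about the face $\sigma_\beta$. First, it contains ${\bf a}_1,\dots,{\bf a}_M$, because a linear form that is nonnegative on $C(A)$ and vanishes at $\beta$ vanishes at each summand of $\beta$. Second,
\begin{equation}\label{cone}
\text{if $x\in\sigma_\beta^\circ$, $y\in\sigma_\beta$, and $t>0$, then $t(x+y)\in\sigma_\beta^\circ$.}
\end{equation}
Indeed, each proper face of $\sigma_\beta$ is cut out by a linear form that is nonnegative on $\sigma_\beta$. This form is positive at $x$, hence at $t(x+y)$.

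For a real vector $x$, let $\lfloor x\rfloor$ be the vector obtained by rounding each coordinate down.

\begin{lemma}\label{division}
Let $l\in E_\beta$ satisfy $\mu(l)\in{\mathcal M}_\beta$, let $q$ be a positive integer, and put $k=\lfloor l/q\rfloor$. Then $k\in E_\beta$ and $\mu(k)\in{\mathcal M}_\beta$.
\end{lemma}

\begin{proof}
Write $l_j=qk_j+r_j$ with $0\leq r_j\leq q-1$. If ${\bf a}_j\notin\sigma_\beta$, then $l_j=0$, so $k_j=r_j=0$. In particular $k\in E_\beta$. Comparing the coefficients of each ${\bf a}_j$ gives
\begin{equation}\label{identity}
-q\mu(k)=-\mu(l)+\sum_{j=1}^M(q-1-r_j){\bf a}_j+\sum_{j=M+1}^N r_j{\bf a}_j.
\end{equation}
Here $-\mu(l)\in\sigma_\beta^\circ$, and the two sums are nonnegative combinations of vectors in $\sigma_\beta$. Thus $-\mu(k)\in\sigma_\beta^\circ$ by \eqref{cone}. Since $\mu(k)\in{\mathbb Z}A$, we have $\mu(k)\in{\mathcal M}_\beta$.
\end{proof}

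\begin{proof}[Proof of Theorem \ref{main}]
Let $l\in E_\beta$ satisfy $\mu(l)\in{\mathcal M}_\beta$. We must show that $R(l)\in{\mathbb Z}$. For $k\in E_\beta$ put
\[ d(k)=\sum_{j=1}^M k_j-\sum_{j=M+1}^N k_j, \]
so that the last coordinate of $-\mu(k)$ is $M+d(k)$. Take $k=\lfloor l/q\rfloor$, where $q$ is a positive integer. By Lemma~\ref{division}, the point $\mu(k)$ lies in ${\mathcal M}_\beta$ and $k$ indexes a term of $F_{\mu(k)}(\Lambda)$. That series is therefore nonzero, and \eqref{hyp} gives $M+d(k)\geq M$, that is,
\begin{equation}\label{landau}
d(\lfloor l/q\rfloor)\geq0.
\end{equation}
By \eqref{legendre} and \eqref{landau}, for every prime $p$,
\[ {\rm ord}_p\:R(l)=\sum_{i=1}^\infty d(\lfloor l/p^i\rfloor)\geq0. \]
Hence $R(l)$ is an integer.
\end{proof}

\section{Proof of Proposition \ref{converse}}

As in Landau's proof of the necessity of his condition, we arrange that only the first term of \eqref{legendre} contributes. Since $\mu({\bf 0})=-\beta\in{\mathcal M}_\beta$, the minimum in \eqref{hyp} is at most $M$. If \eqref{hyp} fails, there is thus a vector $k\in E_\beta$ with $\mu(k)\in{\mathcal M}_\beta$ and $d(k)<0$. Let $p$ be a prime greater than every $k_j$, and define $l\in E_\beta$ by
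\[ l_j=\begin{cases} pk_j+p-1 & \text{if $j\leq M$,}\\ pk_j & \text{if $j>M$.}\end{cases} \]
Then $\lfloor l/p\rfloor=k$. With $q=p$ both sums in \eqref{identity} vanish, so $\mu(l)=p\mu(k)\in{\mathcal M}_\beta$. All the $l_j$ are less than $p^2$, so \eqref{legendre} gives ${\rm ord}_p\:R(l)=d(k)<0$. Therefore $F_{p\mu(k)}(\Lambda)$ has a coefficient that is not $p$-integral. \qed

\section{Examples}

We follow the proof through two examples taken from \cite[Section~7]{AS4}.

{\bf Example 1.} Let ${\bf a}_1,\dots,{\bf a}_6\in{\mathbb Z}^5$ be the exponent vectors of the cubic monomials
\[ x_0x_1x_2,\quad x_1x_2x_3,\quad x_0^3,\quad x_1^3,\quad x_2^3,\quad x_3^3, \]
each with a $1$ appended, and let $M=2$. Then $\sigma_\beta=C(A)$, and $\sigma_\beta^\circ$ consists of the points whose first four coordinates are positive and add up to three times the fifth. For $a,b\in{\mathbb N}$ the vector
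\[ l=(3a+1,\,3b+1,\,a,\,a+b+1,\,a+b+1,\,b) \]
has $-\mu(l)=(2,1,1,2,2)\in\sigma_\beta^\circ$. For $k=\lfloor l/q\rfloor$, Lemma~\ref{division} says that the four integers
\[ k_1+1-3k_3,\quad k_1+k_2+2-3k_4,\quad k_1+k_2+2-3k_5,\quad k_2+1-3k_6 \]
are positive. Their sum $6+3d(k)$ is then at least $4$, which forces $d(k)\geq0$. This is \eqref{landau}, and it yields
\[ \frac{(3a+1)!\,(3b+1)!}{a!\,b!\,(a+b+1)!^2}\in{\mathbb Z}. \]

{\bf Example 2.} Let ${\bf a}_1,\dots,{\bf a}_6$ be the standard basis of ${\mathbb Z}^6$, let
\[ {\bf a}_7=(1,30,1,-15,-10,-6), \]
let $M=3$, and take for $w$ the sum of the coordinates. For real $x\geq0$ put $l(x)=\lfloor x(1,30,1,15,10,6,1)\rfloor$, so that
\[ R(l(x))=\frac{\lfloor30x\rfloor!\,\lfloor x\rfloor!}{\lfloor15x\rfloor!\,\lfloor10x\rfloor!\,\lfloor6x\rfloor!}. \]
On these vectors the operation of Lemma~\ref{division} is a change of scale: $\lfloor l(x)/q\rfloor=l(x/q)$. Inequality \eqref{landau} becomes Chebyshev's inequality~\cite{C}
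\[ \lfloor30y\rfloor+\lfloor y\rfloor-\lfloor15y\rfloor-\lfloor10y\rfloor-\lfloor6y\rfloor\geq0 \]
at $y=x/q$, so $R(l(x))$ is an integer for all real $x\geq 0$. For $m\in{\mathbb N}$, the values $x=m+\frac15$ and $x=m+\frac{14}{15}$ give the two shifted ratios of \cite{AS4},
\[ \frac{(30m+6)!\,m!}{(15m+3)!\,(10m+2)!\,(6m+1)!},\qquad
\frac{(30m+28)!\,m!}{(15m+14)!\,(10m+9)!\,(6m+5)!}. \]

\end{document}
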